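\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Riesz--Jacobi transforms]
    {An elementary proof of the $L^p$ bounds for Riesz--Jacobi transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\m{\varrho}
\def\J{\mathcal J}
\def\JE{\mathbb J}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nowak and Sj\"ogren that the Riesz transforms
of multi-dimensional Jacobi expansions with type parameters at least $-1/2$ are bounded
in $L^p$, $1<p<\infty$, with constants depending only on $p$.
The proof treats all $p$ at once and applies to the whole vector of Riesz transforms.
It uses integration by parts, the Cauchy--Schwarz inequality and the convexity
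of a function of one variable.
\end{abstract}

\maketitle

\footnotetext{
\emph{2020 Mathematics Subject Classification:} primary 42C10; secondary 42B20\\
\emph{Key words and phrases:} Jacobi polynomials, Riesz transforms, integral means,
Bochner's formula, dimension-free estimates}


\section{Introduction}
\label{sec:intro}

This paper gives a simple proof of the $L^p$ estimates for the Riesz transform
$\mathcal R=(R_1,\ldots,R_d)$ of $d$-dimensional Jacobi polynomial expansions
of type $(\alpha,\beta)$. Nowak and Sj\"ogren \cite[Theorem 5.1]{NS} showed that,
for $\alpha,\beta\in[-1/2,\infty)^d$ and $1<p<\infty$, the $L^p$ norm of each $R_i$
has a bound depending only on $p$, and that the conjugate Poisson integrals are
bounded as well. Theorem \ref{main} below contains their result, in the stronger form
for the vector $\mathcal R$ which is due to Wr\'obel \cite{W2}.

Our method is to compare two integral means. Given a polynomial $f$ of mean zero,
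there is a function $u(t,x)$, harmonic in the Jacobi sense, whose gradient
$(\partial_t u,\delta u)$ equals $(-f,\mathcal R f)$ at $t=0$.
Up to a regularization, we consider
\[
N_s(t)=\int\big(s^2|\partial_t u|^2+|\delta u|^2\big)^{p/2}\,d\m,\qquad s\ge 1,
\]
where $\m$ is the Jacobi measure. The chain rule bounds $N_s''$ from below by a weighted
Dirichlet integral of $\partial_t u$, times a factor that grows with $s$.
Two integrations by parts bound $N_1''$ from above by a multiple of the same integral.
So $N_s-2^pN_1$ is convex for some $s$ depending only on $p$. Since it vanishes at
infinity, it is nonnegative at $t=0$, and the triangle inequality finishes the proof.

The model for this is P. Stein's proof \cite{PS} of M. Riesz' theorem on conjugate
functions, in which $\Delta|F|^p$ is compared with $\Delta|\operatorname{Re}F|^p$
for analytic $F$; see also Ess\'en \cite{Es}, who treats all $p$ without duality.
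That comparison is pointwise. In higher dimensions the pointwise inequality fails,
and our main observation, Lemma \ref{upper}, is that a substitute holds after
integration in $x$. Similar integrations by parts against a power of the gradient are
familiar from the regularity theory of the $p$-Laplacian, see for instance \cite{CM}.
The lower bound, Lemma \ref{lower}, is the standard subharmonicity computation for
the length of a gradient, which goes back to Stein and Weiss \cite{SW} and,
for diffusion operators, to Bakry \cite{Ba}. The function $u$ and the commutator
which explains the threshold $-1/2$ already appear in \cite{NS}.

Let us compare with the earlier approaches. The proof in \cite{NS} needs a pointwise
comparison of heat kernels, the maximal theorem for semigroups, and Littlewood--Paley--Stein
theory for the Poisson semigroup and $d$ modifications of it. More general results
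for single Riesz transforms were obtained by Forzani, Sasso and Scotto \cite{FSS}, and by
Wr\'obel \cite{W1}, who reduces matters to dimension one by means of a joint $H^\infty$
functional calculus. The closest earlier proof is that of Wr\'obel \cite{W2}, which follows
Carbonaro and Dragi\v{c}evi\'c \cite{CD}. It also applies the Laplacian to a function of
Poisson integrals, but it proceeds by duality, through the modified semigroups and
a bilinear embedding theorem based on Hessian estimates for the mollified Nazarov--Treil
Bellman function. Recently, the obstacle decomposition of Ouyang, Spector and Stockdale
\cite{OSS} has led to dimension-free weak type $(1,1)$ estimates in great generality
\cite{CJLL,GM,Ou,BHV}. There one solves a nonlinear problem for the generator of a
contraction semigroup, and interpolation then gives $1<p\le 2$; the range $p>2$
requires a further argument.

The present proof uses no kernels, no positivity or contractivity of semigroups,
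no square, maximal or Bellman functions, and neither duality nor interpolation.
All eigenfunction expansions in it are finite sums, and of the Jacobi polynomials we need
only that they are eigenfunctions and form a basis of the polynomials.
On the other hand, it gives no result for $p=1$, and its constant is worse than that
of \cite{W2} when $p$ is close to $1$; see Remark \ref{constants}.

In Section \ref{sec:prel} we fix the notation and derive the elementary identities to be used.
Section \ref{sec:means} is devoted to the comparison of integral means.
The main theorem is deduced in Section \ref{sec:Riesz}.


\section{Preliminaries}
\label{sec:prel}

We fix $d\ge1$ and $\alpha,\beta\in[-1/2,\infty)^d$, and suppress them in the notation.
All integrals and norms $\|\cdot\|_p$ are taken over $(-1,1)^d$ with respect to
the finite measure
\[
d\m(x)=\prod_{i=1}^d(1-x_i)^{\alpha_i}(1+x_i)^{\beta_i}\,dx .
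\]
For a vector-valued function $F$, we write $|F|$ for its Euclidean length and
$\|F\|_p$ for the norm of $|F|$. The \emph{Jacobi operator} is
\begin{align*}
\J&=-\sum_{i=1}^d\Big[(1-x_i^2)\partial_{x_i}^2
      +\big(\beta_i-\alpha_i-(\alpha_i+\beta_i+2)x_i\big)\partial_{x_i}\Big]\\
  &=-\sum_{i=1}^d(1-x_i)^{-\alpha_i}(1+x_i)^{-\beta_i}\,
      \partial_{x_i}\big[(1-x_i)^{\alpha_i+1}(1+x_i)^{\beta_i+1}\partial_{x_i}\big].
\end{align*}
The \emph{Jacobi polynomials} $P_k(x)=\prod_i P_{k_i}^{(\alpha_i,\beta_i)}(x_i)$,
$k\in\N^d$, are real and form a basis of the space of polynomials, orthogonal in
$L^2(d\m)$. One has $P_0=1$ and
\[
\J P_k=\lambda_kP_k,\qquad \lambda_k=\sum_{i=1}^dk_i(k_i+\alpha_i+\beta_i+1),
\]
see \cite[Chapter IV]{Sz}. Note that $\lambda_k>0$ for $k\neq0$.

Let $\delta_i=\sqrt{1-x_i^2}\,\partial_{x_i}$ and $\delta=(\delta_1,\ldots,\delta_d)$.
For a polynomial $f=\sum_k a_kP_k$ we put $\Pi_0f=f-a_0$. Since $a_0$ is the mean value
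of $f$, we have $\|\Pi_0f\|_p\le2\|f\|_p$. The \emph{Riesz transforms}
$R_i=\delta_i\J^{-1/2}\Pi_0$ and the \emph{conjugate Poisson integrals} $U^i_t$
of \cite{NS} act on $f$ by
\[
R_if=\sum_{k\neq0}a_k\lambda_k^{-1/2}\delta_iP_k,\qquad
U_t^if=\sum_{k\neq0}a_k\lambda_k^{-1/2}e^{-t\sqrt{\lambda_k}}\,\delta_iP_k .
\]
We write $\mathcal R=(R_1,\ldots,R_d)$ and $\mathcal U_t=(U_t^1,\ldots,U_t^d)$.
For functions of $(t,x)$ we set
\[
\nabla=(\partial_t,\delta),\qquad \JE=\partial_t^2-\J .
\]

Call a real function \emph{regular} if it is $C^\infty$ on the closed set
$[0,\infty)\times[-1,1]^d$. If $F$ and $G$ are regular, then so are $\J F$ and
\[
\delta F\cdot\delta G=\sum_{i=1}^d(1-x_i^2)\,\partial_{x_i}F\,\partial_{x_i}G,
\]
although $\delta_iF$ need not be. Using the second expression for $\J$ and
integrating by parts, we get for each $t$
\begin{equation}\label{green}
\int F\,\J G\,d\m=\int\delta F\cdot\delta G\,d\m .
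\end{equation}
There are no boundary terms, since $(1-x_i)^{\alpha_i+1}(1+x_i)^{\beta_i+1}$ vanishes at
$x_i=\pm1$. The case $F=1$ shows that for regular $G$
\begin{equation}\label{second}
\frac{d^2}{dt^2}\int G\,d\m=\int\JE G\,d\m .
\end{equation}

The remaining identities are pointwise, and hold for smooth real $F$ and $x\in(-1,1)^d$.
The chain rule $\JE\,\varphi(F)=\varphi'(F)\,\JE F+\varphi''(F)|\nabla F|^2$ gives
\begin{align}
\tfrac12\JE(F^2)&=F\,\JE F+|\nabla F|^2,\label{square}\\
\JE(F^p)&=pF^{p-2}\Big(\tfrac12\JE(F^2)+(p-2)|\nabla F|^2\Big)
    \qquad\text{if }F>0.\label{power}
\end{align}
Finally, since $\delta_i^2=(1-x_i^2)\partial_{x_i}^2-x_i\partial_{x_i}$, we may write
\[
\J=\sum_{i=1}^d(-\delta_i^2+b_i\delta_i),\qquad
b_i=\frac{\alpha_i-\beta_i+(\alpha_i+\beta_i+1)x_i}{\sqrt{1-x_i^2}} .
\]
The $\delta_i$ commute with each other, and $b_i$ depends only on $x_i$.
Hence $\delta_i\J-\J\delta_i=(\delta_ib_i)\delta_i$, that is,
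\begin{equation}\label{comm}
\JE\,\delta_iF=\delta_i\,\JE F+V_i\,\delta_iF,\qquad
V_i=\delta_ib_i=\frac{\alpha_i+1/2}{1-x_i}+\frac{\beta_i+1/2}{1+x_i}\ge0 .
\end{equation}
The sign of $V_i$ is our only reason for assuming $\alpha_i,\beta_i\ge-1/2$
rather than $\alpha_i,\beta_i>-1$.


\section{Integral means}
\label{sec:means}

Throughout this section, $1<p<\infty$ and $r=\min\{p,2\}$.
Given a real polynomial $f=\sum_ka_kP_k$, define
\[
u(t,x)=\sum_{k\neq0}a_k\lambda_k^{-1/2}e^{-t\sqrt{\lambda_k}}P_k(x),
\qquad v=\partial_tu .
\]
These functions are regular, $\JE u=\JE v=0$, and $\nabla u=(v,\delta u)$
tends to $0$ uniformly in $x$ as $t\to\infty$. Moreover,
\begin{equation}\label{values}
v(0,\cdot)=-\Pi_0f,\qquad \delta u(0,\cdot)=\mathcal Rf,\qquad
\delta u(t,\cdot)=\mathcal U_tf .
\end{equation}
We shall prove that stretching the first component of $\nabla u$ enough increases
the $L^p$ norm by any prescribed factor.

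\begin{thm}\label{means}
With the above notation,
\begin{itemize}
\item[(a)] $\|\nabla u(t,\cdot)\|_p\le\|\nabla u(0,\cdot)\|_p$ for all $t>0$;
\item[(b)] for all $s\ge1$,
\[
\kappa\,\|\nabla u(0,\cdot)\|_p^p\le\|(sv,\delta u)(0,\cdot)\|_p^p,
\qquad\text{where}\quad \kappa=\frac{(p-1)(r-1)}{p^2}\,s^r .
\]
\end{itemize}
\end{thm}

Fix $\varepsilon>0$, and for $s\ge1$ let
\[
W_s=\big(\varepsilon^2+s^2v^2+|\delta u|^2\big)^{1/2},\qquad
N_s(t)=\int W_s^p\,d\m .
\]
Since $W_s^2$ is regular and at least $\varepsilon^2$, every real power of $W_s$ is regular.
This justifies all differentiations under the integral sign below, and all uses of
\eqref{green} and \eqref{second}. We write $W=W_1$ and
\[
A(t)=\int W^{p-2}|\nabla v|^2\,d\m,\qquad B(t)=\int W^{p-2}|\nabla W|^2\,d\m .
\]

\begin{lem}\label{lower}
We have $N_1''\ge p(p-1)B$, and $N_s''\ge p(r-1)s^rA$ for $s\ge1$.
\end{lem}

\begin{proof}
Let $Q=\frac12\JE(W_s^2)$. By \eqref{second} and \eqref{power},
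\[
N_s''=p\int W_s^{p-2}\big[Q+(p-2)|\nabla W_s|^2\big]\,d\m ,
\]
while \eqref{square} and \eqref{comm} give Bochner's formula
\[
Q=s^2|\nabla v|^2+\sum_{i=1}^d|\nabla\delta_iu|^2+\sum_{i=1}^dV_i\,(\delta_iu)^2 .
\]
The last sum is nonnegative. Hence the Cauchy--Schwarz inequality, applied to
$W_s\nabla W_s=(sv)(s\nabla v)+\sum_i(\delta_iu)\nabla\delta_iu$,
shows that $|\nabla W_s|^2\le Q$.

It follows that the expression in square brackets is at least $(p-1)|\nabla W_s|^2$,
which for $s=1$ is the first claim. The same expression is also at least
$(r-1)Q\ge(r-1)s^2|\nabla v|^2$. Since $W\le W_s\le sW$ implies
$W_s^{p-2}\ge s^{r-2}W^{p-2}$, the second claim follows.
\end{proof}

\begin{lem}\label{upper}
We have $N_1''\le\dfrac{p^3}{p-1}\,A$.
\end{lem}

\begin{proof}
Let $w=W^{p-2}$; in this proof, subscripts $t$ denote derivatives.
Since $WW_t=\nabla u\cdot\nabla v$, we have $N_1'=p\int w\,\nabla u\cdot\nabla v\,d\m$,
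and so
\[
\frac1pN_1''=A+\int\big(w_t\,\nabla u\cdot\nabla v+w\,v\,v_{tt}
    +w\,\delta u\cdot\delta v_t\big)\,d\m .
\]
We integrate the last two terms by parts. As $v_{tt}=\J v$ and $\J u=v_t$,
formula \eqref{green} yields
\begin{align*}
\int w\,v\,v_{tt}\,d\m&=\int\delta(wv)\cdot\delta v\,d\m
    =\int\big(w|\delta v|^2+v\,\delta v\cdot\delta w\big)\,d\m,\\
\int w\,\delta u\cdot\delta v_t\,d\m
    &=\int\delta u\cdot\big(\delta(wv_t)-v_t\,\delta w\big)\,d\m
    =\int\big(wv_t^2-v_t\,\delta u\cdot\delta w\big)\,d\m .
\end{align*}
Therefore
\begin{equation}\label{key}
\frac1pN_1''=2A+\int\nabla w\cdot Z\,d\m,\qquad
Z=\big(vv_t+\delta u\cdot\delta v,\;\; v\,\delta v-v_t\,\delta u\big).
\end{equation}
When $|Z|^2$ is expanded, the terms $\pm2vv_t\,\delta u\cdot\delta v$ cancel, and
\[
|Z|^2=v^2v_t^2+(\delta u\cdot\delta v)^2+v^2|\delta v|^2+v_t^2|\delta u|^2
    \le|\nabla u|^2|\nabla v|^2\le W^2|\nabla v|^2 .
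\]
Since $\nabla w=(p-2)W^{p-3}\nabla W$, the Cauchy--Schwarz inequality now gives
\[
\frac1pN_1''\le2A+|p-2|\sqrt{AB}
    \le\Big(2+\frac{(p-2)^2}{2(p-1)}\Big)A+\frac{p-1}{2}\,B .
\]
The coefficient of $A$ equals $p^2/(2(p-1))$. By Lemma \ref{lower} the last term is at most
$N_1''/(2p)$, and we move it to the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{means}]
The two lemmas show that $N_1''\ge0$ and
\[
N_s''\ge p(r-1)s^rA\ge\kappa N_1'' .
\]
Thus $N_1$ and $N_s-\kappa N_1$ are convex on $[0,\infty)$. As $t\to\infty$, both $N_1$
and $N_s$ tend to $\varepsilon^p\int d\m$. A convex function with a finite limit at
infinity is nonincreasing, so
\[
N_1(t)\le N_1(0),\qquad N_s(0)-\kappa N_1(0)\ge(1-\kappa)\,\varepsilon^p\int d\m .
\]
Letting $\varepsilon\to0^+$, we obtain (a) and (b) by bounded convergence.
\end{proof}


\section{Riesz transforms and conjugate Poisson integrals}
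\label{sec:Riesz}

The theorem of Nowak and Sj\"ogren is contained in the following statement,
since $|R_if|\le|\mathcal Rf|$ and $|U^i_tf|\le|\mathcal U_tf|$.

\begin{thm}\label{main}
For each $1<p<\infty$ there is a constant $c_p$, depending only on $p$, such that
\[
\|\mathcal Rf\|_p\le c_p\|f\|_p\qquad\text{and}\qquad
\|\mathcal U_tf\|_p\le c_p\|f\|_p,\quad t>0,
\]
for all $d\ge1$, all $\alpha,\beta\in[-1/2,\infty)^d$ and all polynomials $f$.
In particular, each $R_i$ and each $U_t^i$ has a unique bounded linear extension
to $L^p(d\m)$, of norm at most $c_p$.
\end{thm}

\begin{proof}
Suppose first that $f$ is real. We apply Theorem \ref{means} (b) with
\[
s=\Big(\frac{2^p\,p^2}{(p-1)(r-1)}\Big)^{1/r}>1,\qquad r=\min\{p,2\},
\]
so that $\kappa=2^p$. By the triangle inequality, we have at $t=0$
\[
2\|\nabla u\|_p\le\|(sv,\delta u)\|_p\le\|\nabla u\|_p+(s-1)\|v\|_p .
\]
These norms are finite. Hence, by Theorem \ref{means} (a) and \eqref{values},
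\[
\|\delta u(t,\cdot)\|_p\le\|\nabla u(0,\cdot)\|_p\le s\|\Pi_0f\|_p\le2s\|f\|_p,
\qquad t\ge0 .
\]
In view of \eqref{values}, this gives both estimates. For complex $f$ we treat the real and
imaginary parts separately, and get $c_p=4s$. The last assertion follows because
polynomials are dense in $C([-1,1]^d)$, and thus in $L^p(d\m)$.
\end{proof}

\begin{rem}\label{constants}
Other choices of $s$ give better constants. For real $f$ one has
\[
\|\mathcal Rf\|_p\le
\begin{cases}
\big(p/(p-1)\big)^{2/p}\,\|\Pi_0f\|_p, & 1<p\le2,\\[2pt]
\sqrt e\,p\,\|\Pi_0f\|_p, & 2\le p<\infty .
\end{cases}
\]
Indeed, if $p\le2$, divide the inequality of Theorem \ref{means} (b) by $s^p$ and let
$s\to\infty$. If $p\ge2$, take $s^2=ep^2/(p-1)$, so that $\kappa=e$ and $s^2\le2ep$.
The triangle inequality in $L^{p/2}$ then gives, at $t=0$,
\[
e^{2/p}\|\nabla u\|_p^2\le\|\nabla u\|_p^2+2ep\,\|v\|_p^2,
\]
and it remains to use $e^{2/p}-1\ge2/p$. The corresponding constant in \cite{W2} is
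$24\max\{p-1,1/(p-1)\}$. Ours is smaller for $p\ge2$, but it grows like $(p-1)^{-2}$
rather than $(p-1)^{-1}$ as $p\to1$.
\end{rem}


\end{document}
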